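\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CI}{{\mathcal C}^\infty}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\pa}{\partial}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Residues of the scattering matrix]{Residues of the scattering matrix:\\ an elementary proof}
\author{Claude}
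\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Statement of the results}

We give a short proof of the theorem of Graham and Zworski \cite{GZ} which
identifies the conformally invariant powers of the Laplacian with residues of
the scattering matrix of a Poincar\'e metric. The proof constructs the
scattering matrix near the pole and computes its residue in the same step. It
rests on one integration by parts, one ordinary differential equation, and the
fact that polynomials in the Laplacian commute.

Let us fix the setting. Let $X$ be a compact manifold of dimension $n+1\ge3$,
without closed components, and let $[h]$ be a conformal class on $M=\pa X$. The
boundary may be disconnected, so that a manifold which does not bound can be
treated by taking its product with an interval. A {\em Poincar\'e metric}
associated to $[h]$ is a metric $g$ on the interior of $X$ which in a collar
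$[0,b]\times M$ has the form
\begin{equation}\label{normal}
g=x^{-2}(dx^2+h_x)\,,\qquad h_0=h\,,
\end{equation}
where $h_x$ is smooth, with even Taylor series at $x=0$, and which is
asymptotically Einstein. The last condition means that $\Ric(g)+ng$ is
$\Oo(x^\infty)$ if $n$ is odd, and is $\Oo(x^{n-2})$ with $g$-trace
$\Oo(x^{n+2})$ if $n$ is even. Each representative $h$ of the conformal class
gives such a collar -- see \cite{GL},\cite{FG}. We fix $h$, and extend $x$ to a
smooth function on $X$, positive in the interior.

Put $L_s=\Delta_g-s(n-s)$, where $\Delta_g\geq0$. Suppose that $\Re s>n/2$, that
$2s-n\notin\NN$, and that $s(n-s)$ is not an $L^2$-eigenvalue of $\Delta_g$. The
{\em scattering matrix} is defined on $f\in\CI(M)$ by solving
\begin{equation}\label{problem}
L_su=0\,,\quad u=x^{n-s}F+x^sG\,,\quad F,G\in\CI(X)\,,\quad F|_M=f\,,
\end{equation}
and setting $S(s)f=G|_M$. We do not take the unique solvability of
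\eqref{problem} for granted: it is proved below for all the values of $s$ that
we use.

For $k\in\NN$, with $k\le n/2$ if $n$ is even, let $P_k$ be the conformally
invariant operator with principal part $\Delta_h^k$ of Graham, Jenne, Mason and
Sparling \cite{GJMS}. Its definition is recalled in \S\ref{conf}. The main
theorem of \cite{GZ} reads as follows.

\begin{thm}\label{t:1}
Let $g$ be a Poincar\'e metric associated to $[h]$, and let $k\in\NN$, with
$k\le n/2$ if $n$ is even. Assume that $(n/2)^2-k^2$ is not an $L^2$-eigenvalue
of $\Delta_g$. Then $S(s):\CI(M)\to\CI(M)$ is meromorphic near $s=n/2+k$, it has
a simple pole there, and
\[
\Res_{s=n/2+k}S(s)=-c_kP_k\,,\qquad c_k=\frac{(-1)^k}{2^{2k}\,k!\,(k-1)!}\,.
\]
\end{thm}

The other results announced in the introduction of \cite{GZ} follow from our
formul{\ae} in a few lines each, so we include them.

\begin{cor}
Each $P_k$ is formally self-adjoint.
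\end{cor}

For $n$ even, let $Q$ denote the $Q$-curvature of $h$, introduced by Branson
\cite{B}.

\begin{thm}\label{t:2}
If $n$ is even, then $S(s)1$ is holomorphic near $s=n$, and its value at $s=n$
is $c_{n/2}Q$.
\end{thm}

\begin{thm}\label{t:3}
Let $n$ be even, and let $\cL$ be the coefficient of $\log(1/\epsilon)$ in the
expansion of $\vol_g(\{x>\epsilon\})$ as $\epsilon\to0$. Then
$\cL=2c_{n/2}\int_MQ\,dv_h$.
\end{thm}

The proof of Theorem \ref{t:1} in \cite{GZ} starts from the description of the
resolvent by Mazzeo and Melrose \cite{MM}, which requires a parametrix on a
blown-up double space. A formal solution is then constructed recursively. It has
a pole at $n/2+k$, and has to be modified to show that the Poisson operator is
holomorphic there. Finally the residue is identified with the coefficient of a
logarithm, and that coefficient with the obstruction operator of \cite{GJMS}.
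Fefferman and Graham \cite{FG2} simplified the proofs of the Corollary and of
Theorem \ref{t:3}, but they quote Theorem \ref{t:1}. The later accounts known to
us, such as \cite{JO},\cite{CG}, also follow \cite{GZ}.

Our approximate solution is given in closed form:
\[
v_s=L_{s-2k+2}\cdots L_{s-4}L_{s-2}\,(x^{n-s}f)\,.
\]
It has no poles. Since the factors commute, its error $L_sv_s$ is a $k$th power
of the ambient Laplacian, so at $s=n/2+k$ the leading coefficient of the error
is $P_kf$ by the very definition of $P_k$. We remove the error in a weighted
space in which $L_s$ is coercive near infinity. This puts the correction within
half a power of $x$ of the term that we want, and a single integration in $x$
produces the pole. Neither \cite{MM} nor any result of \cite{GZ} is used, and no
logarithmic expansions occur. We do not reprove that $S(s)$ is
pseudodifferential or that it continues to all of $\CC$; these facts play no
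role in the theorems above.

The ingredients have precedents, and only their combination is our contribution.
The plan of correcting an approximate solution, and the observation that the
poles of two colliding coefficients must cancel, come from \cite{GZ}. The
product $v_s$ is, up to a scalar factor, the Poincar\'e metric form of the
harmonic extension in \cite[Lemma 2.1]{FH}, which goes back to \cite{GJMS}.
Related products appear in \cite{GW},\cite{JO}, and Case and Chang \cite{CC}
combine products of the $L_s$ with the results of \cite{GZ} to study fractional
orders. Weighted isomorphism theorems, and the passage from tangential
regularity to expansions by integration in $x$, are well known -- see
\cite{Ma},\cite{Lee}, and the appendix of \cite{AILS}, where flows are used much
as they are here. Our proof of Theorem \ref{t:3} is a variant of the one in
\cite{FG2}, and our proof of the Corollary is a variant of an argument of Case
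and Yan \cite{CY}.

In \S\ref{ex} we solve the model equation in one dimension. In \S\ref{scat} we
apply it to an arbitrary metric of the form \eqref{normal}. The ambient metric
enters in \S\ref{conf}, and the theorems are proved in \S\ref{pr}.

Throughout, $\NN=\{1,2,\dots\}$, the number $k\in\NN$ is fixed, and
\[
\theta=x\pa_x\,,\qquad s_0=n/2+k\,,\qquad a=s_0-1/2\,.
\]

\section{A model equation}\label{ex}

Near the boundary, $-L_s$ is modelled on the Euler operator
\[
\Theta_s=(\theta-s)(\theta-n+s)\,.
\]
It satisfies
\begin{equation}\label{indicial}
\Theta_s\,x^{n-s+2k}=-4k(s-s_0)\,x^{n-s+2k}\,.
\end{equation}
Hence the problem $\Theta_sw=-x^{n-s+2k}$, $w(1)=0$, has the solution
\[
w=\frac{x^{n-s+2k}-x^s}{4k(s-s_0)}\,.
\]
This function is holomorphic at $s_0$, but its coefficient of $x^s$ has a pole.
The pole in Theorem \ref{t:1} arises in exactly this way. To see that, we need
to allow a remainder on the right hand side.

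Let $C=(0,b]\times M$. For $c\in\RR$, let $\cA^c$ be the Fr\'echet space of
smooth functions $u$ on $C$ such that
\[
x^{-c}\theta^jYu\in L^2(C,x^{-1}dx\,dv_h)
\]
for all $j\ge0$ and all differential operators $Y$ on $M$. We use three
elementary properties of these spaces. First, $x^z\CI([0,b]\times M)\subset\cA^c$
if $\Re z>c$. Second, a finite sum $\sum x^{z_j}\varphi_j$, with distinct
exponents and $0\ne\varphi_j\in\CI(M)$, lies in $\cA^c$ only if $\Re z_j>c$ for
all $j$, as one sees by applying $\prod_{i\ne j}(\theta-z_i)$. Thus coefficients
of asymptotic expansions are unique. Third, by Sobolev embedding in the
variables $(\log x,y)$, $y\in M$, restriction to $x=b$ is continuous from
$\cA^c$ to $\CI(M)$, and the elements of $\bigcap_c\cA^c$ are smooth up to $x=0$
and vanish there to infinite order.

\begin{prop}\label{p:ode}
Suppose that $n-\Re s<a<\Re s<c$. The formula
\[
(I_se)(x)=\frac1{2s-n}\int_0^1(\tau^{-s}-\tau^{s-n})\,e(\tau x)\,\frac{d\tau}\tau
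\]
defines a holomorphic family of continuous operators on $\cA^c$. Let
$w\in\cA^a$ satisfy $\Theta_sw=\sum x^{z_j}\varphi_j+e$, where the sum is
finite, $\varphi_j\in\CI(M)$, $\Re z_j>a$, $z_j\neq s$, and $e\in\cA^c$. Then
for some $\beta\in\CI(M)$,
\[
w=\sum\frac{x^{z_j}\varphi_j}{(z_j-s)(z_j-n+s)}+x^s\beta+I_se\,.
\]
\end{prop}

\begin{proof}
Each defining seminorm of $x\mapsto e(\tau x)$ is at most $\tau^c$ times the
same seminorm of $e$. This gives the first assertion. For $\Re z<c$ we have
\[
(\theta-z)\int_0^1\tau^{-z}e(\tau x)\frac{d\tau}\tau
=\int_0^1\pa_\tau\big(\tau^{-z}e(\tau x)\big)d\tau=e(x)\,,
\]
and taking $z=s$ and $z=n-s$ shows that $\Theta_sI_se=e$. Subtracting the sum
and $I_se$ from $w$ therefore leaves an element of $\cA^a$ annihilated by
$\Theta_s$. It equals $x^s\beta+x^{n-s}\beta'$ with $\beta,\beta'\in\CI(M)$, and
$\beta'=0$ because $n-\Re s<a$.
\end{proof}

\section{Scattering near the pole}\label{scat}

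In this section $g$ is any metric of the form \eqref{normal} with $h_x$ smooth.
We assume only that $s_0(n-s_0)=(n/2)^2-k^2$ is not an $L^2$-eigenvalue of
$\Delta_g$. Writing $dv_{h_x}=J\,dv_h$, we have on the collar
\begin{equation}\label{Ls}
L_s=-\Theta_s+xB\,,\qquad B=x\Delta_{h_x}-(\pa_x\log J)\,\theta\,,
\end{equation}
and $B$ acts continuously on every $\cA^c$.

Put $d\mu=x^ndv_g$, which equals $Jx^{-1}dx\,dv_h$ on the collar. Let $\cA^c(X)$
be the Fr\'echet space of functions $u$ such that
$x^{-c}V_1\cdots V_ju\in L^2(\mu)$ for all $j\geq0$ and all smooth vector fields
$V_i$ on $X$ tangent to $M$. These are the smooth functions on the interior of
$X$ whose restrictions to $C$ lie in $\cA^c$.

\begin{prop}\label{p:inv}
There is a disc $D$ about $s_0$, of radius less than $1/4$, such that
$L_s:\cA^a(X)\to\cA^a(X)$ is an isomorphism for $s\in D$, and $L_s^{-1}$ takes
holomorphic families to holomorphic families.
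\end{prop}

\begin{proof}
We must invert $K_s=x^{-a}L_sx^a$ on $\cA^0(X)$. We first do so on the Hilbert
space $\cH$ of functions with
\[
\|\psi\|^2=\int_X\big(|d\psi|_g^2+|\psi|^2\big)d\mu<\infty\,.
\]
Test functions are dense in $\cH$ because $g$ is complete, and
$\cA^0(X)\subset\cH\subset L^2(\mu)\subset\cH'$. The operator $K_s$ is a finite
sum of terms $\varphi$, $W$, $WW'$, where $\varphi\in\CI(X)$ and $W,W'$ are
smooth vector fields vanishing on $M$. Such terms are bounded from $\cH$ to
$\cH'$, with norms controlled by the $\mathcal C^1(X)$ norms of $\varphi,W,W'$.

If $d^*$ is the adjoint of $d$ with respect to $g$ and $\mu$, then
$K_{s_0}=d^*d+Z+U$ for a real vector field $Z$ and a real function $U$. By
\eqref{Ls}, on the collar
\[
Z=(n-2a)\theta\,,\qquad U=(s_0-a)(a-n+s_0)-a\,\theta\log J\,.
\]
Since $\operatorname{div}_\mu\theta=\theta\log J=\Oo(x)$, integration by parts
gives
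\[
\Re\langle K_{s_0}\psi,\psi\rangle=\int_X\big(|d\psi|^2_g+q|\psi|^2\big)d\mu\,,
\qquad q=U-\tfrac12\operatorname{div}_\mu Z=k-\tfrac14+\Oo(x)\,.
\]
Choose a test function $\chi$ with $q+\chi\ge1/2$. Then
$K_{s_0}+\chi:\cH\to\cH'$ is invertible by the Lax--Milgram lemma, and
$\chi:\cH\to\cH'$ is compact by Rellich's theorem. So $K_{s_0}$ is Fredholm of
index zero. If $K_{s_0}\psi=0$, then $x^a\psi$ is annihilated by $L_{s_0}$, and
it lies in $L^2(dv_g)$ because $a>n/2$. Hence $\psi=0$ by our assumption. Thus
$K_s:\cH\to\cH'$ is invertible at $s_0$, and so has a holomorphic inverse on a
small disc $D$.

Now let $r_s\in\cA^0(X)$ be holomorphic and put $\psi_s=K_s^{-1}r_s\in\cH$.
Given real vector fields $V_1,\dots,V_j$ tangent to $M$, let
$T_\sigma=e^{\sigma_1V_1}\cdots e^{\sigma_jV_j}$, $\sigma\in\RR^j$, be the
product of the pullbacks by their flows. This is the pullback by a
diffeomorphism of $X$. Such a diffeomorphism changes $g$ and $\mu$ only by
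bounded factors, so $T_\sigma$ preserves $\cH$. It also preserves the class of
vector fields vanishing on $M$. By the first paragraph, the differential
operators $K_{s,\sigma}=T_\sigma K_sT_\sigma^{-1}:\cH\to\cH'$ therefore depend
smoothly on $\sigma$ in operator norm, and they are invertible for small
$\sigma$, locally uniformly in $s$. Moreover $T_\sigma r_s$ is smooth in
$\sigma$ with values in $L^2(\mu)$, because $r_s\in\cA^0(X)$. It follows that
\[
T_\sigma\psi_s=K_{s,\sigma}^{-1}\,T_\sigma r_s
\]
is smooth in $(s,\sigma)$ and holomorphic in $s$, with values in $\cH$. Applying
$\pa_{\sigma_1}\cdots\pa_{\sigma_j}$ at $\sigma=0$ shows that
$V_1\cdots V_j\psi_s$ is a holomorphic family in $\cH$. Hence $\psi_s$ is a
holomorphic family in $\cA^0(X)$. In particular $K_s$ is a continuous bijection
of $\cA^0(X)$, and so an isomorphism.
\end{proof}

We can now turn an approximate solution into an exact one and read off its
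coefficient of $x^s$.

\begin{prop}\label{p:pole}
For $s\in D\setminus\{s_0\}$, the problem \eqref{problem} has at most one
solution. Suppose that $v_s\in x^{n-s}\CI(X)$ satisfies
\[
L_sv_s=x^{n-s+2k}E_s\,,
\]
where $E_s\in\CI(X)$ is holomorphic on $D$. Then for $s\in D\setminus\{s_0\}$,
the problem \eqref{problem} with boundary value $(x^{s-n}v_s)|_M$ has a
solution, and
\begin{equation}\label{G}
G|_M=\frac{b^{2(s_0-s)}}{4k(s-s_0)}\,E_s|_M+H_s\,.
\end{equation}
Here $H_s\in\CI(M)$ is holomorphic on all of $D$, and for each $s\in D$ it is a
continuous linear function of $E_s$.
\end{prop}

\begin{proof}
Write $m=n-s+2k$. For $s\in D$, both $\Re s$ and $\Re m$ lie in $(a,a+1)$. By
Proposition \ref{p:inv}, $w_s=L_s^{-1}(x^mE_s)$ is holomorphic on $D$ with
values in $\cA^a(X)$, and $u=v_s-w_s$ satisfies $L_su=0$. On the collar,
\eqref{Ls} gives
\begin{equation}\label{w}
\Theta_sw_s=-x^mE_s+xBw_s=-x^m\,E_s|_M+e_s\,,
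\end{equation}
where $e_s$ is holomorphic on $D$ with values in $\cA^{a+1}$. For $s\ne s_0$,
Proposition \ref{p:ode} and \eqref{indicial} yield
\begin{equation}\label{wexp}
w_s=\frac{x^m\,E_s|_M}{4k(s-s_0)}+x^s\beta_s+I_se_s\,.
\end{equation}
Setting $x=b$, we find that $-\beta_s$ equals the right hand side of \eqref{G},
with
\[
H_s=b^{-s}\,(I_se_s-w_s)|_{x=b}\,.
\]
This function has the stated properties.

It remains to check, for fixed $s\ne s_0$, that $u$ has the form required in
\eqref{problem} with $G|_M=-\beta_s$, and that solutions are unique. Note that
neither $m-s$ nor $2s-n$ is an integer. We claim that for each $N\in\NN$, modulo
$\cA^{a+N}$, the function $w_s$ is a finite sum of terms $x^{m+j}\varphi$ and
$x^{s+j}\varphi$, with integers $j\ge0$ and $\varphi\in\CI(M)$. For $N=1$ this
is \eqref{wexp}. Given the claim for $N$, insert it in the middle expression of
\eqref{w}, and expand $E_s$ and the coefficients of $B$ in Taylor series. Modulo
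$\cA^{a+N+1}$ we obtain a sum of the same kind in which the exponent $s$ does
not occur, so Proposition \ref{p:ode} gives the claim for $N+1$. By Borel's
lemma, $w_s=x^mF_1+x^sG_1$ with $F_1,G_1\in\CI(X)$ and $G_1|_M=\beta_s$. Thus
$u$ has the required form and boundary values.

Finally, let $u$ solve \eqref{problem} with $f=0$. If $x^j\varphi$, $j\ge1$,
were the first nonzero Taylor term of $F$, then the expansion of $L_su$ would
contain the nonzero term $j(2s-n-j)x^{n-s+j}\varphi$. Hence $F$ vanishes to
infinite order, $u\in\cA^a(X)$, and $u=0$ by Proposition \ref{p:inv}.
\end{proof}

\section{The ambient Laplacian}\label{conf}

From now on $g$ is a Poincar\'e metric, and $k\le n/2$ if $n$ is even. We begin
with the definitions of $P_k$ and $Q$. By evenness, $h_x=\bar h_\rho$ for a
family of metrics $\bar h_\rho$ which is smooth in $\rho=-x^2/2$. The Lorentzian
metric
\[
\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2\bar h_\rho\,,\qquad t>0\,,
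\]
which is smooth and nondegenerate up to $\rho=0$, is an {\em ambient metric} for
$[h]$ -- see \cite[Chapter 4]{FG}. Let $\tD$ be its Laplacian. The operator of
\cite[Proposition 2.1]{GJMS} is
\begin{equation}\label{Pk}
P_kf=\tD^k\big(t^{k-n/2}f\big)\big|_{t=1,\,\rho=0}\,,\qquad f\in\CI(M)\,.
\end{equation}
(It is shown in \cite{GJMS} that the obstruction to harmonic extension defines
the same operator, once normalized.) Branson's $Q$-curvature is obtained by
continuing $(n/2-k)^{-1}P_k1$ in the dimension to $n=2k$. Expanding $t^{k-n/2}$
in \eqref{Pk} to first order in the exponent, as in \cite[\S2.2]{FH}, puts this
definition in the form
\begin{equation}\label{Q}
Q=-\tD^{n/2}(\log t)\big|_{t=1,\,\rho=0}\,.
\end{equation}

We extend each $f\in\CI(M)$ to a smooth function on $X$ which is independent of
$x$ near $M$, and denote the extension by the same letter. Consider the
following polynomial of degree $k$ in $\Delta_g$:
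\[
\Pi_s=L_{s-2k+2}\cdots L_{s-2}L_s\,.
\]

\begin{prop}\label{p:amb}
We have $\Pi_s(x^{n-s}f)=x^{n-s+2k}E_s$, where $E_s$ is a polynomial in $s$ with
coefficients in $\CI(X)$, and
\[
E_{s_0}|_M=P_kf\,.
\]
If $2k=n$ and $f\equiv1$ on $X$, then $E_s=(n-s)E'_s$, where $E'_s$ is again
such a polynomial, and $E'_n|_M=Q$.
\end{prop}

\begin{proof}
With $r=tx$ we have $\tilde g=r^2g-dr^2$, so that
$\tD=r^{-2}\big(\Delta_g+(r\pa_r)^2+nr\pa_r\big)$. For $u$ independent of $r$
this gives $\tD(r^{s-n}u)=r^{s-n-2}L_su$, and by iteration
$\tD^k(r^{s-n}u)=r^{s-n-2k}\Pi_su$. Taking $u=x^{n-s}f$ we find that, near $M$,
\[
E_s=x^{s-n-2k}\,\Pi_s(x^{n-s}f)=\tD^k(t^{s-n}f)\big|_{t=1}\,.
\]
The middle expression is polynomial in $s$ and smooth in the interior of $X$.
The last one is smooth up to $x=0$, where for $s=s_0$ it equals $P_kf$ by
\eqref{Pk}. If $2k=n$ and $f\equiv1$, then $E_n=0$ on $X$ because $L_n1=0$.
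Differentiating in $s$ and using \eqref{Q} gives $E'_n|_M=Q$.
\end{proof}

\begin{rem}
By \eqref{Ls}, changing $h_x$ by $\Oo(x^{2k+1})$ changes $E_s$ by an element of
$x\CI(X)$. Thus evenness is needed only modulo $\Oo(x^{2k+1})$. When $n=2$, a
case excluded in some of the references, the proposition can be read off from
\eqref{Ls}. There $k=1$, the trace condition gives $J=1-Rx^2/4+\cdots$, with $R$
the scalar curvature of $h$, and so $E_s|_M=\Delta_hf+(2-s)Rf/2$. This agrees
with $P_1=\Delta_h$ and $Q=R/2$.
\end{rem}

\section{Proofs of the theorems}\label{pr}

\begin{proof}[Proof of Theorem \ref{t:1}]
Let
\[
v_s=L_{s-2k+2}\cdots L_{s-2}\,(x^{n-s}f)\,,
\]
the product being empty if $k=1$. The operators $L_s$ commute with one another,
so by Proposition \ref{p:amb}
\[
L_sv_s=\Pi_s(x^{n-s}f)=x^{n-s+2k}E_s\,.
\]
We have $L_{s-2j}=L_s+2j(n+2j-2s)$, and $L_s$ maps $x^{n-s}\CI(X)$ into
$x^{n-s+1}\CI(X)$ by \eqref{Ls}. Hence $v_s\in x^{n-s}\CI(X)$, and
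\[
(x^{s-n}v_s)|_M=\gamma(s)f\,,\qquad \gamma(s)=\prod_{j=1}^{k-1}2j(n+2j-2s)\,.
\]
The polynomial $\gamma$ has no zeros in $D$, and
\begin{equation}\label{gamma}
\gamma(s_0)=(-4)^{k-1}\big((k-1)!\big)^2=-\frac1{4kc_k}\,.
\end{equation}
By Proposition \ref{p:pole}, the problem \eqref{problem} is uniquely solvable
for every $f$ and every $s\in D\setminus\{s_0\}$, and
\begin{equation}\label{S}
S(s)f=\frac{b^{2(s_0-s)}}{4k\gamma(s)}\,\frac{E_s|_M}{s-s_0}+\frac{H_s}{\gamma(s)}\,.
\end{equation}
If $f$ is extended by means of a fixed cutoff, then $E_s$ and $H_s$ depend
linearly and continuously on $f$. Thus $(s-s_0)S(s)$ extends to a holomorphic
family of continuous operators on $\CI(M)$. Its value at $s_0$ is
$P_k/(4k\gamma(s_0))=-c_kP_k$, which is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Take $k=n/2$, so that $s_0=n$. An $L^2$ harmonic function on a complete manifold
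is locally constant, and each component of $X$ has infinite volume. So $0$ is
not an eigenvalue, and \eqref{S} holds with $f\equiv1$ on $X$. By Proposition
\ref{p:amb}, $E_s=(n-s)E_s'$. Hence $S(s)1$ is holomorphic at $s=n$, and $H_n=0$
because $E_n=0$. The value of \eqref{S} at $s=n$ is therefore
$-Q/(4k\gamma(n))=c_{n/2}Q$.
\end{proof}

The remaining two proofs need no spectral assumption. As $\Pi_s$ is a polynomial
in $\Delta_g$, Green's formula gives
\begin{equation}\label{green}
\int_Xu_1\,\Pi_su_2\,dv_g=\int_Xu_2\,\Pi_su_1\,dv_g
\end{equation}
whenever $u_i\in x^{z_i}\CI(X)$ and $\Re(z_1+z_2)>n$, because the boundary terms
at $x=\epsilon$ are $\Oo(\epsilon^{\Re(z_1+z_2)-n})$. Also
$dv_g=x^{-n-1}J\,dx\,dv_h$ on the collar. Taylor expansion then shows that, for
$\varphi\in\CI(X)$, the integral $\int_Xx^z\varphi\,dv_g$ continues
meromorphically from $\Re z>n$ to $\CC$, with at most simple poles, and with
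residue $\int_M\varphi\,dv_h$ at $z=n$. For $\varphi=1$ the residue at $z=0$ is
the coefficient of $x^n$ in $\int_MJ\,dv_h$, which is $\cL$.

\begin{proof}[Proof of the Corollary]
Apply \eqref{green} to $u_i=x^{n-s}f_i$, with $\Re s<n/2$, and continue both
sides in $s$. By Proposition \ref{p:amb} the left hand side is
$\int_Xx^{n+2(s_0-s)}f_1E_s\,dv_g$, where $E_s$ is formed from $f_2$. Its residue
at $s_0$ is $-\frac12\int_Mf_1P_kf_2\,dv_h$. This expression is therefore
symmetric in $f_1$ and $f_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Take $k=n/2$, and apply \eqref{green} to $u_1=1$ and $u_2=x^z$, where $z=n-s$
and $\Re z>n$. By Proposition \ref{p:amb},
\[
z\int_Xx^{n+z}E'_s\,dv_g
=-s\,\big(L_{s-2k+2}\cdots L_{s-2}1\big)\;z\int_Xx^z\,dv_g\,.
\]
The constant in parentheses is a polynomial in $s$, equal to $\gamma(n)$ at
$s=n$. Continuing both sides to $z=0$ and using \eqref{gamma}, we obtain
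\[
\int_MQ\,dv_h=-n\gamma(n)\,\cL=\frac{\cL}{2c_{n/2}}\,.\qedhere
\]
\end{proof}

\end{document}
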